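\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Qlbar}{\overline{\mathbb Q}_l}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\fisocd}[1]{\textbf{F-Isoc}^{\dagger}(#1)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
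\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rank 2 local systems: finite inertia and descent]{Rank 2 local systems and abelian varieties:\\ finite inertia and descent to finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishnamoorthy and P\'al constructed abelian schemes from rank 2 overconvergent $F$-isocrystals with cyclotomic determinant, when the ground field is finite and the monodromy at infinity is infinite. We relax each of these two conditions. Over a finite field, it is enough that one local Galois group have non-abelian image. This gives cases of their conjecture on projective varieties, with no restriction on the dimension or the trace field. Over $\Fbar$, we prove that an irreducible rank 2 object with $\Qp$-coefficients, cyclotomic determinant and infinite monodromy at infinity comes either from a curve or from an abelian scheme. No arithmetic hypothesis is made in this second result.
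\end{abstract}

\maketitle

\section{Introduction}

Fix distinct primes $p$ and $l$ and a power $q$ of $p$. A \emph{variety} is a smooth, connected, quasi-projective scheme over a field. We write $\fisocd X$ for the $\Qp$-linear category of overconvergent $F$-isocrystals on $X$, and $\DD$ for the contravariant Dieudonn\'e functor. A \emph{coefficient object} is a lisse $\Qlbar$-sheaf or an object of $\fisocd X_{\Qpbar}$. It has \emph{infinite local monodromy at infinity} if no pullback along an alteration extends to a smooth projective compactification.

Let $X/\Fq$ be a variety and let $\calE\in\fisocd X$ be semisimple with rational Frobenius polynomials. Krishnamoorthy and P\'al \cite[Theorem 1.2]{KP2} proved that, on a dense open subset, $\calE$ is the $F$-isocrystal of an abelian scheme, provided that its irreducible summands over $\Qpbar$ have rank 2, determinant $\Qpbar(-1)$, and infinite local monodromy at infinity. We first replace the last condition by a weaker one.

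\begin{defn}\label{def:nonab}
Let $X/\Fq$ be a variety. A lisse $\Qlbar$-sheaf $L$ on $X$ has \emph{non-abelian local monodromy} if there are a local field $F\supset\Fq$ and a point $x\in X(F)$ such that $\Gal_F$ acts on $x^*L$ through a non-abelian group. An object of $\fisocd X_{\Qpbar}$ has non-abelian local monodromy if one of its $l$-adic companions does.
\end{defn}

Infinite local monodromy at infinity implies this condition (Remark \ref{rem:inf}). Definition \ref{def:nonab} also allows all inertia groups to have finite image, in which case the abelian scheme we seek has potentially good reduction everywhere.

\begin{thm}\label{thm:A}
Let $X/\Fq$ be a variety and let $\calE\in\fisocd X$ be semisimple. Assume that:
\begin{itemize}
\item the Frobenius polynomials of $\calE$ at closed points lie in $\QQ[t]$;
\item the irreducible summands $\calE_i$ of $\calE\otimes\Qpbar$ have rank 2, determinant $\Qpbar(-1)$, and non-abelian local monodromy.
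\end{itemize}
Then there are a dense open $U\subset X$ and an abelian scheme $A\to U$ with
\[\DD(A[p^\infty])\otimes\Qp\cong\calE^{\oplus2}|_U.\]
If all $\calE_i$ are defined over $\Qp$, one can take $U=X$.
\end{thm}

The exponent 2 leaves room for quaternionic multiplication. Say that a coefficient object is \emph{of abelian origin} if, on a dense open subset, it is a summand of the first cohomology of an abelian scheme. Krishnamoorthy and P\'al conjecture that every irreducible rank 2 lisse sheaf with determinant $\Qlbar(-1)$ and infinite geometric monodromy is of abelian origin \cite[Conjecture 1.2]{KP1}. We obtain the following cases.

\begin{cor}\label{cor:single}
An irreducible rank 2 coefficient object on a variety over $\Fq$, with cyclotomic determinant and non-abelian local monodromy, is of abelian origin.
\end{cor}

\begin{cor}\label{cor:klein}
Let $Y/\Fq$ be a geometrically connected variety, possibly projective. Let $L$ be a rank 2 lisse sheaf with determinant $\Qlbar(-1)$ and geometric monodromy dense in $\mathrm{SL}_2$. Suppose that $V=(\ZZ/2\ZZ)^2$ acts on $Y$ with a geometric fixed point $y$, that $v^*L\cong L$ for all $v\in V$, and that the resulting action of $V$ on $\mathbb P(L_y)$ is faithful. Then $L$ is of abelian origin.
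\end{cor}

We next replace $\Fq$ by $\Fbar$. An $F$-isocrystal over $\Fbar$ is given by infinitely many data, so it is not \emph{a priori} defined over a finite field. It has no Frobenius polynomials, and the theory of companions does not apply to it.

\begin{defn}
An $F$-isocrystal $\calE$ on a variety $X/\Fbar$ \emph{comes from a curve} if there are a variety $Y$, a dominant generically finite map $Y\to X$, and a map $f\colon Y\to C$ to a smooth curve, such that the convergent $F$-isocrystal $\calE|_Y$ is a pullback along $f$.
\end{defn}

\begin{thm}\label{thm:B}
Let $X/\Fbar$ be a variety. Let $\calE\in\fisocd X$ be irreducible of rank 2 with determinant $\Qp(-1)$, and assume that $\calE$ does not come from a curve.
\begin{enumerate}
\item If the two generic slopes of $\calE$ differ, then the pullback of $\calE$ along some alteration descends to an overconvergent $F$-isocrystal over a finite field.
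\item If $\calE$ has infinite local monodromy at infinity, then there are a dense open $U\subset X$ and an abelian scheme $A\to U$ such that $\calE|_U$ is a summand of $\DD(A[p^\infty])\otimes\Qp$.
\end{enumerate}
\end{thm}

This is a crystalline counterpart of the alternative of Corlette and Simpson \cite{CS}, according to which a Zariski dense complex $\mathrm{SL}_2$-local system, quasi-unipotent at infinity, comes from an orbicurve or from a family of abelian varieties. Their theorem was the motivation for \cite{KP1,KP2}.

Here is an outline of the arguments. On curves, Theorem \ref{thm:A} follows from Drinfeld's work, which covers every discrete series representation at the chosen place. A supercuspidal representation can become reducible over an extension of the local field, so we must choose our curves before passing to any cover of $X$. We construct an algebraic family of curves which all follow a given formal arc, and keep the members whose field of definition has degree prime to a fixed integer. A Dieudonn\'e lattice bounds the degrees of their moduli maps, so these maps lie in a scheme of finite type. The abelian scheme so obtained contains a twist of our local system, and a slope argument removes the twist.

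For Theorem \ref{thm:B} we attach a $p$-divisible group $G$ to $\calE$ and study a proper connected component $H$ of its supersingular divisor. The formal functions along the universal cover of $H$ form a ring $\Fbar[[v]]$, on which $\pi_1(H)$ acts. If the action factors through a finite group, then $H$ is a fibre of a map to a curve. Otherwise the action determines the Serre--Tate class of $G$. Since $H$ is defined over a finite field, $G$ is then isomorphic to a Galois conjugate of itself.

\begin{rem}
The closest earlier result is \cite[Corollary 1.3]{KP2}, which Kedlaya's construction of crystalline companions \cite{KeII} makes unconditional. We use both. For projective varieties, \cite{KP1} reduces the conjecture to complete intersection curves. The idea of controlling Hodge bundles by a Dieudonn\'e lattice and Zarhin's trick is from \cite{KP2}, and the use of a scheme of maps of bounded degree is from Snowden--Tsimerman \cite{ST}. The proof of Theorem \ref{thm:B} is inspired by Ueda's theory of neighbourhoods of divisors \cite{Ue} and by Chai's use of local stabilizers \cite{Ch}.

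We do not prove the full conjecture of \cite{KP1}. We also do not prove Theorem \ref{thm:B} for larger coefficient fields or larger ground fields; the argument needs a one-dimensional deformation space.
\end{rem}

\section{Preliminaries}

We begin with the results quoted from the literature.

\begin{thm}[Drinfeld]\label{thm:drinfeld}
Let $C/\Fq$ be a smooth curve and let $L$ be an irreducible rank 2 lisse sheaf such that $(\det L)(1)$ has finite order. Suppose that, at some place of the function field, only scalars commute with the decomposition group. Then $L$ is of abelian origin.
\end{thm}

The local condition says that the local representation is irreducible or special. So the cuspidal representation attached to $L$ has a discrete series component \cite[Th\'eor\`eme VI.9, Corollaire VII.5]{La}. For such representations, Drinfeld \cite{Dr1,Dr2} realizes the Galois representation in $H^1$ of his compactified modular curves and their coverings. One then takes Jacobians.

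\begin{thm}[{\cite[Theorems 0.1.1, 0.1.2]{KeII}, \cite[Theorem 3.3.1]{KeI}}]\label{thm:comp}
Let $X/\Fq$ be a variety. A coefficient object with algebraic Frobenius eigenvalues has all its $l$-adic and crystalline companions. Semisimple objects are determined by their Frobenius polynomials, and companions of irreducible objects are irreducible. An irreducible rank 2 object with cyclotomic determinant is pure of weight 1, its traces generate a number field, and its eigenvalues are units away from $p$.
\end{thm}

This statement collects work of Abe, Abe--Esnault, Deligne, Drinfeld, Kedlaya and Lafforgue. We also use the following facts, in which the ground field is $\Fq$ or $\Fbar$.

\begin{itemize}
\item[(F1)] The generic slopes of an irreducible rank 2 overconvergent $F$-isocrystal differ by at most 1. If its determinant has slope 1, then all its slopes lie in $[0,1]$ \cite[Theorem 1.1.5, Corollary 1.1.7]{DK}.
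\item[(F2)] An $F$-isocrystal with slopes in $[0,1]$, possibly logarithmic, has a reflexive lattice stable under the connection, $F$ and $pF^{-1}$. It is locally free away from codimension 2. See \cite[Lemma A.7]{KP2} and its proof, which follows \cite{Ka}.
\item[(F3)] On a variety, $\DD$ is an anti-equivalence between $p$-divisible groups and Dieudonn\'e crystals \cite{dJ1}. On a normal noetherian integral $\FF_p$-scheme, homomorphisms of $p$-divisible groups extend from the generic point \cite{dJ3}.
\item[(F4)] The forgetful functor from overconvergent to convergent $F$-isocrystals is fully faithful, as is restriction to a dense open subset \cite[\S2.2]{DK}. So is restriction from logarithmic $F$-isocrystals with nilpotent residues \cite[Theorem 6.4.5]{KeS}.
\item[(F5)] For an abelian scheme $A$ on a variety over $\Fq$, the $l$-adic cohomology is semisimple and satisfies Tate's isogeny conjecture \cite[Chapitre XII]{MB}. The $F$-isocrystal $\DD(A[p^\infty])\otimes\Qp$ is overconvergent, semisimple, and a companion of it \cite[proof of Corollary 1.3]{KP2}. For any prime $r$, every $r$-divisible group isogenous to $A[r^\infty]$ is realized by an $r$-primary isogeny of $A$ \cite[Lemma 2.13]{KP2}.
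\end{itemize}

\begin{rem}\label{rem:inf}
Let $L$ have infinite local monodromy at infinity. Pass to an alteration with normal crossings boundary on which the monodromy is pro-$l$ and torsion-free. By purity, $L$ ramifies along some boundary component. A transversal curve then has a non-zero monodromy operator, which does not commute with Frobenius. So $L$ has non-abelian local monodromy. The same holds for the irreducible $F$-isocrystals considered here, since their companions inherit infinite local monodromy at infinity \cite[proof of Proposition 2.4]{KP2}.
\end{rem}

\begin{lem}\label{lem:origin}
Let $L$ be an irreducible lisse sheaf on a variety $X/\Fq$.
\begin{enumerate}
\item If $Y\to X$ is dominant and $L|_Y$ is of abelian origin, then so is $L$. In particular, twisting by a character of finite order preserves abelian origin.
\item Suppose that $L$ is of abelian origin, with rank 2 and determinant $\Qlbar(-1)$. Let $L_1,\dots,L_e$ be its distinct $l$-adic companions. Then $\bigoplus_iL_i^{\oplus2}$ is the first cohomology of an abelian scheme on a dense open subset.
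\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the function field of $X$.

(1) Restricting to a suitable closed point of the generic fibre of $Y\to X$ gives an abelian variety over a finite extension $K'/K$ whose cohomology has $L|_{K'}$ as a summand. After a Frobenius twist we may assume that $K'/K$ is separable. Since $L$ is a summand of the representation induced from $L|_{K'}$, the Weil restriction has the required property.

(2) Choose a simple abelian variety $A/K$ whose cohomology contains $L$. Let $E$ be the centre of $\End(A)\otimes\QQ$, and let $m^2$ be the dimension of this algebra over $E$. By (F5), the first cohomology is $\bigoplus_\tau L_\tau^{\oplus m}$, where $\tau$ runs over the embeddings of $E$ and the $L_\tau$ are irreducible and pairwise non-isomorphic. The $E$-linear Frobenius polynomials of $A$ have coefficients in $E$. Hence the $L_\tau$ are the companions of $L$, and $E$ is its trace field. Purity and the determinant condition show that $E$ is totally real. Albert's classification \cite[\S21]{Mu} now gives $m\le2$, and we take $A^{2/m}$.
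\end{proof}

The next lemma supplies the curves to which Theorem \ref{thm:drinfeld} will be applied. Put $F_m=\FF_{q^m}((t))$.

\begin{lem}\label{lem:curves}
Let $X/\Fq$ be a geometrically connected variety of positive dimension. Let $x_0\in X(F_1)$, and let $X'\to X$ be a torsor under a finite group. There are a dense open subset $S$ of an affine space over $\Fq$, a smooth relative curve $\calC\to S$ with geometrically connected fibres, and a dominant map $\calC\to X$ with the following properties.
\begin{enumerate}
\item The fundamental group of the geometric generic fibre surjects onto $\pi_1(X_{\Fbar})$.
\item For every $s\in S(\FF_{q^m})$, the function field of $\calC_s$ has a place with completion $F_m$ over which $X'$ is isomorphic, as a torsor, to $(x_0^*X')_{F_m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $X$ around the image of $x_0$ so that there is an \'etale map $\pi\colon X\to\mathbb A^n$. The local ring of the rigid analytic affine space over $F_1$ at $\pi(x_0)$ is henselian. Therefore, on a ball $|z-\pi(x_0)|\le|t|^N$, the map $\pi$ has a section through $x_0$ along which the torsor $X'$ is constant.

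Choose $P\in\Fq[t,t^{-1}]^n$ congruent to $\pi(x_0)$ modulo $t^N$, and define
\[
\gamma\colon\mathbb A^{2n}\times\mathbb G_m\to\mathbb A^n,\qquad (a,b,t)\mapsto P(t)+t^N(a+bt).
\]
Let $\calC$ be the pullback of $X$ along $\gamma$. For $(a,b)$ over $\FF_{q^m}$, the point $\gamma(a,b,t)\in\mathbb A^n(F_m)$ lies in the ball. This gives (2).

Let $W\to X_{\Fbar}$ be a connected finite \'etale cover, and let $\calC_W$ be its pullback. For $t_1\ne t_2$, the map $(a,b)\mapsto(\gamma(a,b,t_1),\gamma(a,b,t_2))$ is an isomorphism. Hence the fibre square of $\calC_W$ over $\mathbb A^{2n}_{\Fbar}$ has a dense open subset isomorphic to $\{t_1\ne t_2\}\times W\times W$, and so is irreducible. The generic fibre of $\calC_W$ is thus geometrically irreducible, which proves (1). Taking $W=X_{\Fbar}$, we find a dense open $S$ over which the fibres of $\calC$ are geometrically connected.
\end{proof}

\begin{prop}\label{prop:spread}
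Let $f\colon Y\to S$ be a smooth projective relative curve with geometrically connected fibres, where $S/\Fq$ is a variety. Let $L$ be a rank 2 lisse sheaf on $Y$ with determinant $\Qlbar(-1)$, whose monodromy on the geometric fibres is dense in $\mathrm{SL}_2$. Suppose that $L|_{Y_s}$ is of abelian origin for all $s$ in a dense set $\Sigma$ of closed points. Then $L$ is of abelian origin.
\end{prop}

\begin{proof}
Let $L_1,\dots,L_e$ and $\calE_1,\dots,\calE_e$ be the $l$-adic and crystalline companions of $L$. Restricting scalars from finite coefficient fields, we find an even integer $m$, a torsion-free lisse $\ZZ_l$-sheaf $\mathcal T$, and $\calF\in\fisocd Y$ such that
\[
\mathcal T\otimes\Qlbar\cong\bigoplus_iL_i^{\oplus m},\qquad \calF\otimes\Qpbar\cong\bigoplus_i\calE_i^{\oplus m}.
\]
The restriction of $\bigoplus_i L_i$ to $Y_s$ is a multiple of the sum of the companions of $L|_{Y_s}$. So for $s\in\Sigma$, Lemma \ref{lem:origin}(2) and the N\'eron--Ogg--Shafarevich criterion give an abelian scheme $A_s\to Y_s$ with rational realizations $\mathcal T|_{Y_s}\otimes\QQ_l$ and $\calF|_{Y_s}$.

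Replace $Y$ by a connected finite \'etale cover trivializing $\mathcal T/l^2$. Replace $S$ by the Stein factorization and $\Sigma$ by its preimage. By (F1)--(F3), $\calF$ is the $F$-isocrystal of a $p$-divisible group $G$ away from a closed subset of codimension at least 2. This subset does not dominate $S$, so we may shrink $S$ and assume that $G$ is defined on $Y$. By (F5), we may arrange that $A_s[p^\infty]\cong G|_{Y_s}$ and that $A_s[l^2]$ is constant.

By Zarhin's trick \cite[Chapitre IX]{MB}, $B_s=(A_s\times A_s^t)^4$ has a principal polarization. Over $\Fbar$ it therefore defines a map from the fibre $Y_s$ to a fixed Siegel moduli scheme $\mathscr A$ of level $l^2$. The Hodge bundle of $B_s$ is that of $(G\times G^t)^4|_{Y_s}$, so its degree does not depend on $s$. A power of the Hodge line bundle is ample on the minimal compactification $\mathscr A^*$ \cite[Chapter V]{FC}. Hence the maps from fibres of $f$ to $\mathscr A$ of this degree are parametrized by an $S$-scheme of finite type.

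Take the reduced closure of the points defined by the $B_s$, choose a component dominating $S$, and let $T$ be a smooth affine dense open subset of it. There is an abelian scheme $\beta\colon B\to Y_T$ whose fibres over a dense set of closed points of $T$ are geometrically of the form $B_s$. Put
\[
N=(f_T)_*\mathcal Hom(L,R^1\beta_*\Qlbar).
\]
By smooth and proper base change, $N$ is lisse and non-zero. As $L$ is irreducible on geometric fibres, $L\otimes f_T^*N$ embeds in $R^1\beta_*\Qlbar$. Thus the Frobenius eigenvalues of $N$ are algebraic, have all complex absolute values equal to 1, and are units away from $p$.

Let $t$ belong to our dense set. After a finite extension of its residue field, $R^1\beta_*\Qlbar|_{Y_t}$ is a sum of irreducible rank 2 sheaves with determinant $\Qlbar(-1)$. For an eigenvalue $\nu$ of Frobenius on $N_t$, the constant twist of $L|_{Y_t}$ by $\nu$ is one of these sheaves. Hence $\nu^2=1$. Every crystalline companion of $N$ is therefore unit-root at a dense set of points. By semicontinuity of Newton polygons, it is unit-root at the generic point, and then everywhere.

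Kronecker's theorem now shows that all Frobenius eigenvalues of $N$ are roots of unity. Their degrees over $\QQ_l$ are bounded, and so are their orders. By Chebotarev, the identity component of the monodromy group of $N$ is unipotent. So $N$ has a non-zero section on a connected finite \'etale cover $T'\to T$, and $L$ embeds in $R^1\beta_*\Qlbar$ on $Y_{T'}$. It is a summand by (F5), and Lemma \ref{lem:origin}(1) finishes the proof.
\end{proof}

We turn to the preparations for Theorem \ref{thm:B}. For the rest of this section, $k=\Fbar$, and all $p$-divisible groups denoted by the letter $G$ have height 2 and dimension 1. For a field $K$ of characteristic $p$, set
\[
\Lambda(K)=\varprojlim_n\,(K^{\rm sep})^\times/\big((K^{\rm sep})^{\times}\big)^{p^n}.
\]
This is a torsion-free, $p$-adically separated $\Zp$-module, and $d\log$ embeds $\Lambda(K)/p$ in $\Omega^1_{K^{\rm sep}}$. An ordinary $G/K$ becomes an extension of $\Qp/\Zp$ by $\mu_{p^\infty}$ over $K^{\rm sep}$. Kummer theory attaches to it a \emph{Serre--Tate class} $\xi(G)\in\Lambda(K)$, well defined up to $\Zp^\times$. If the \'etale and multiplicative parts are the twists by $\chi^{-1}$ and $\chi$, for a character $\chi\colon\Gal_K\to\Zp^\times$, then $\Gal_K$ acts on $\xi(G)$ by $\chi^{-2}$. These extensions have no automorphisms trivial on both graded pieces. Hence, by Galois descent, $\chi$ and $\Zp^\times\xi(G)$ determine $G$ up to isomorphism.

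\begin{lem}\label{lem:rigid}
Let $\Gamma$ be an infinite group of continuous $k$-automorphisms of $\kappa=k((v))$. Let $G_1,G_2$ be ordinary over $\kappa$, with $\gamma^*G_i\cong G_i$ for all $\gamma\in\Gamma$. Then $\xi(G_1)$ and $\xi(G_2)$ are linearly dependent over $\Zp$.
\end{lem}

\begin{proof}
First, $\kappa^\Gamma=k$. Otherwise $\Gamma$ would fix a non-zero element $f$ of positive valuation, hence also the field $k((f))$, over which $\kappa$ is finite.

Let $\widetilde\Gamma$ be the group of all extensions of elements of $\Gamma$ to $\kappa^{\rm sep}$. It preserves both lines $\Zp\xi(G_i)$. Suppose that they are independent, and let $P$ be the saturation of their sum in $\Lambda(\kappa)$. As $\Lambda(\kappa)$ is separated, $P$ is free of rank 2. So $P/p$ is a finite $\widetilde\Gamma$-stable subgroup of $\Omega^1_{\kappa^{\rm sep}}$, with an $\FF_p$-basis $\omega_1,\omega_2$ of logarithmic forms.

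The space $\Omega^1_{\kappa^{\rm sep}}$ is one-dimensional, so $\omega_1=g\omega_2$ for some $g\in\kappa^{\rm sep}$. The $\widetilde\Gamma$-orbit of $g$ is finite. Its elementary symmetric functions lie in $\kappa^\Gamma=k$, and hence $g\in k$. The Cartier operator fixes $\omega_1$ and $\omega_2$, so $g^{1/p}=g$. Thus $g\in\FF_p$, a contradiction.
\end{proof}

\begin{setup}\label{setup}
Let $\bar X/k$ be a projective variety and let $G$ be generically ordinary on a dense open $X\subset\bar X$. Let $H$ be a connected component of the divisor of the Hasse invariant, with its multiplicities, and assume that $H$ is proper. Put $\Pi=\pi_1(H)$. Let $\widetilde H_n$ be the universal pro-(finite \'etale) cover of the scheme $nH$, and set
\[
R=\varprojlim_nH^0(\widetilde H_n,\calO).
\]
The ring $R$ and its $\Pi$-action depend only on $\bar X$ and $H$. Each closed point of $\widetilde H_1$ above $z\in H$ gives a map $R\to\widehat\calO_{X,z}$.
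\end{setup}

\begin{prop}\label{prop:formal}
In Setup \ref{setup}, the following hold.
\begin{enumerate}
\item $R\cong k[[v]]$, and the maps $R\to\widehat\calO_{X,z}$ are injective.
\item There is a generically ordinary $G_R$ over $R$ whose pullback to each $\widehat\calO_{X,z}$ is isomorphic to that of $G$. Moreover, $\gamma^*G_R\cong G_R$ for all $\gamma\in\Pi$.
\item Suppose that $\Pi$ acts on $R$ through a finite group and that $\DD(G)\otimes\Qp$ has determinant $\Qp(-1)$. Then $\DD(G)\otimes\Qp$ comes from a curve.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_0/k$ be the one-dimensional formal group of height 2. By Lazard's theorem \cite{Laz}, the isomorphisms between $G$ and $G_0$ over $H_{\rm red}$ form a pro-\'etale $\Aut(G_0)$-torsor. Trivialize it over $(\widetilde H_1)_{\rm red}$, and let $h\colon\Pi\to\Aut(G_0)$ be its monodromy.

In characteristic $p$, deformations of $G_0$ along nilpotent thickenings are classified by the Lubin--Tate group $G_{\rm LT}$ over $k[[u]]$ \cite{LT,RZ}. Its Hasse invariant vanishes to order one. We obtain a map $k[[u]]\to R$ such that $G|_{\widetilde H_n}$ is the pullback of $G_{\rm LT}$, compatibly in $n$. In particular, $u$ generates the ideal of $\widetilde H_1$ in each $\widetilde H_n$. The map is equivariant for $h$, and $G_{\rm LT}$ is $\Aut(G_0)$-equivariant. So (2) will follow from (1), with $G_R=G_{\rm LT}\otimes R$.

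(1) The element $u$ is a non-zero-divisor, and $R/u^nR$ embeds in $H^0(\widetilde H_n,\calO)$. Thus $R$ is $u$-adically complete. We use two observations.

First, every function on $(\widetilde H_1)_{\rm red}$ is constant, since it comes from a proper, reduced, connected $k$-scheme. So $R$ is local with residue field $k$.

Second, suppose that $b\in R$ divides $u^r$. Then $b$ divides $a\in R$ as soon as it does so in all the rings $\widehat\calO_{X,z}$. Indeed, by faithful flatness, quotients exist locally on each $\widetilde H_{n+r}$. They are unique modulo $u^n$, so they glue on $\widetilde H_n$.

Let $\mu$ be a common multiple of the multiplicities of $H$, and let $a\in R\setminus uR$. Its reduction is a non-zero function on a connected finite \'etale cover $H'$ of $H$. For each irreducible component of $H'$, let $\mu_i$ be its multiplicity and let $m_i\in[0,\mu_i]$ be the order of this function along it. As $H'$ has no embedded points, $c=\min_i m_i/\mu_i$ is less than 1. The rings $\widehat\calO_{X,z}$ are factorial, so $u^{\mu c}$ divides $a^\mu$ in each of them, and hence in $R$. The quotient does not vanish along a component attaining the minimum. It is therefore a unit.

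It follows that every non-zero $a\in R$ satisfies $a^\mu\in u^{\nu(a)}R^\times$ for a unique integer $\nu(a)\ge0$. So $R$ is a domain which injects into each $\widehat\calO_{X,z}$, and $\nu$ is additive. If $\nu(a)\ge\nu(b)$, then $b$ divides $a$ in the normal rings $\widehat\calO_{X,z}$, hence in $R$. Thus $R$ is a complete discrete valuation ring with coefficient field $k$.

(3) Let $\Gamma$ be the image of $\Pi$ in $\Aut(R)$, of order $m$. If $\gamma\in\Pi$ acts trivially on $R$, then $h(\gamma)$ lifts to an automorphism of $G_{\rm LT}$. The ring $\End(G_{\rm LT})$ equals $\Zp$, because it embeds both in the domain $\End(G_0)$ and in $\Zp\times\Zp$. So $h(\gamma)$ is a scalar. It acts trivially on $\det\DD(G_0)$ by the hypothesis on the determinant, and hence equals $\pm1$. Thus $h$ has finite image.

The product $w=\prod_{\gamma\in\Gamma}\gamma(u)$ is a formal function along $H$ with divisor $mH$. The polar parts $w^{-1},\dots,w^{-j}$ are independent sections of $\calO(jmH)/\calO$. For $j>\dim H^1(\bar X,\calO)$, a non-zero linear combination of them is the polar part of a rational function $g$. Its zero divisor misses $H$. So $g$ is a morphism $\bar X\to\mathbb P^1$ whose fibre at $\infty$ has support $H$.

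By proper base change for fundamental groups, the finite cover of $H$ defined by $\ker h$ extends to a connected finite \'etale cover $Y$ of the pullback of $\bar X$ to an \'etale neighbourhood of $\infty$. We may assume that $Y$ maps into $X$. Let $f\colon Y\to C$ be the Stein factorization, and let $c\in C$ be the point under our cover of $H$. The theorem on formal functions gives $u\in\widehat\calO_{C,c}$. Applying Grothendieck's existence theorem to each $G[p^n]$, we see that $G$ is pulled back from the base on $Y\times_C\Spec\widehat\calO_{C,c}$.

The generic fibre of $f$ is geometrically integral, since $k(C)$ is algebraically closed in $k(Y)$ and has transcendence degree one over a perfect field. After a finite separable extension of $k(C)$, this fibre has a rational point $s$. Over a completion of $k(C)$ there is then an isomorphism $G\cong f^*s^*G$ restricting to the identity along $s$. Such an isomorphism is unique over any $k(C)$-algebra, because $f_*\calO=\calO$ and the groups $G[p^n]$ are affine. It therefore descends to $k(C)$. By (F3) it extends over the preimage of a dense open subset of $C$.
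\end{proof}

\section{Proofs of Theorem \ref{thm:A} and Corollaries \ref{cor:single}, \ref{cor:klein}}

All three results follow from a statement about projective representations. We write $\Ad$ for the action of $\mathrm{PGL}_2$ on $\mathfrak{sl}_2$.

\begin{thm}\label{thm:proj}
Let $X/\Fq$ be a variety and let $\rho\colon\pi_1(X)\to\mathrm{PGL}_2(\Qlbar)$ be continuous, with Zariski dense geometric image. Suppose that there are a local field $F\supset\Fq$ and a point $x_0\in X(F)$ such that $\Gal_F$ has no non-zero invariants on $\Ad\rho$. Let $Z\to X$ be a dominant map of varieties. Then every lift of $\rho|_Z$ to a rank 2 lisse sheaf with determinant $\Qlbar(-1)$ is of abelian origin.
\end{thm}

\begin{proof}
\textbf{Step 1: \emph{choosing the curves.}} Extend scalars to the residue field of $F$ and keep the component containing $x_0$. Then $F=F_1$ and $X$ is geometrically connected. Choose a stable lattice $\mathcal T$ in $\Ad\rho$, over the integers of a finite extension of $\QQ_l$. By compactness, there is an $r$ such that $\Gal_F$ fixes no primitive vector of $\mathcal T/l^r$. Let $\Delta$ be the image of $\pi_1(X)$ in $\mathrm{GL}(\mathcal T/l^r)$. Apply Lemma \ref{lem:curves} to the corresponding torsor, obtaining $\calC\to S$.

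Let $\Sigma$ be the set of closed points of $S$ of degree prime to $|\Delta|$. It is dense, since $S$ is open in an affine space. For $m$ prime to $|\Delta|$, the groups $\Gal_{F_m}$ and $\Gal_F$ have the same image in $\Delta$. So for every $s\in\Sigma$, some decomposition group of $\calC_s$ has no non-zero invariants on $\Ad\rho$.

\textbf{Step 2: \emph{compactifying the family.}} Choose a connected finite \'etale cover $X_1\to X$ on which $\rho$ lifts to $\mathrm{SL}_2$ with torsion-free image. A constant twist of this lift is a sheaf $L_1$ with determinant $\Qlbar(-1)$. Two lifts with this determinant differ by a quadratic character. By Lemma \ref{lem:origin}(1), it therefore suffices to treat $L_1$.

If $L_1$ has infinite local monodromy at infinity, we conclude by \cite[Corollary 1.3]{KP2} and Theorem \ref{thm:comp}. Assume that it does not. By the valuative criterion of properness, the inertia group of any discretely valued point of $X_1$ then has finite image on $L_1$. By torsion-freeness, this image is trivial.

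Take the smooth projective model of a component of the geometric generic fibre of $\calC\times_XX_1\to S$, and spread it out. After shrinking $S$, this gives a finite surjective map of varieties $S'\to S$ and a smooth projective relative curve $Y\to S'$ with geometrically connected fibres. There is a dominant rational map $Y\dashrightarrow X_1$, and each fibre $Y_{s'}$ dominates the corresponding $\calC_s$. The pullback of $L_1$ is unramified on the whole generic fibre. By purity it is lisse on $Y$, after shrinking again. By Lemma \ref{lem:curves}(1), its monodromy on the geometric generic fibre is dense in $\mathrm{SL}_2$. The same then holds on every geometric fibre, by specialization of fundamental groups.

\textbf{Step 3: \emph{applying Drinfeld's theorem.}} Let $s\in\Sigma$, and let $K_s$ be the function field of $\calC_s$. Tate's theorem $H^2(K_s,\QQ/\ZZ)=0$ \cite[\S6.5]{Se} shows that $\rho|_{K_s}$ lifts to $\mathrm{GL}_2$ with determinant of finite order. The lift is unramified almost everywhere, since on the cover defined by $X_1$ it differs from a lisse lift by a character of finite order. It is irreducible by Step 2. After a constant twist, it satisfies the hypotheses of Theorem \ref{thm:drinfeld}, by Step 1. For $s'$ above $s$, its pullback differs from $L_1|_{Y_{s'}}$ by a character of finite order.

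So $L_1|_{Y_{s'}}$ is of abelian origin for a dense set of $s'$. Proposition \ref{prop:spread} and Lemma \ref{lem:origin}(1) complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
By Theorem \ref{thm:comp} and (F5), we may work with a lisse sheaf $L$. The identity component of its geometric monodromy group is semisimple \cite[1.3.9]{De}, so that group is finite or equal to $\mathrm{SL}_2$.

If it is finite, some element of non-zero degree has central image, and so acts by a scalar. The determinant condition then shows that, on a finite \'etale cover, $L$ is the cohomology of a constant supersingular elliptic curve. Lemma \ref{lem:origin}(1) applies.

Otherwise, note that a non-scalar $2\times2$ matrix has commutative centralizer. A non-abelian local Galois image thus has no non-zero invariants on $\mathfrak{sl}_2$, and Theorem \ref{thm:proj} applies.
\end{proof}

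\begin{proof}[Proof of Corollary \ref{cor:klein}]
Enlarge $\Fq$ so that $y$ is rational. The isomorphisms $v^*L\cong L$ are unique up to scalars. So the projectivization of $L$ extends to a representation $\rho$ of the fundamental group of the stack $[Y/V]$. The Frobenius at $y$ centralizes the image of $V$, and a Klein four-group in $\mathrm{PGL}_2$ is its own centralizer. After a quadratic extension of $\Fq$, this Frobenius therefore acts trivially.

Let $F=\Fq((t))$ and choose a surjection $\Gal_F\to V$. The corresponding twist $Y'$ of $Y_F$ is smooth over $F$, maps to $[Y/V]$, and has the rational point $y$. At this point $\Gal_F$ acts through the whole Klein four-group, which has no non-zero invariants on $\mathfrak{sl}_2$. As in Step 1 above, this property is detected by a finite torsor. It therefore persists on a $t$-adic neighbourhood of $y$ in $Y'(F)$. Such a neighbourhood is Zariski dense, so it meets the twist of the locus $Y^\circ$ where $V$ acts freely. Now apply Theorem \ref{thm:proj} with $X=Y^\circ/V$ and $Z=Y^\circ$.
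\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite[Lemma 2.5]{KP2}, rationality implies that $\calE\otimes\Qpbar$ is a sum of complete sets of companions. Apply Corollary \ref{cor:single} and Lemma \ref{lem:origin}(2) to each set, and take the product. By (F5), this gives the first assertion.

Suppose that all $\calE_i$ are defined over $\Qp$. By (F1)--(F5), after shrinking $U$ and changing $A$ by an isogeny, $A[p^\infty]$ is a product of groups of height 2 and dimension 1. The same is true for the principally polarized abelian scheme $B=(A\times A^t)^4$. The Tate module $T_lB$ is unramified on $X$, as it is rationally a sum of companions. Pass to a finite \'etale Galois cover of $X$ on which $B$ has a level $l^2$ structure. Let $X'$ be the normalization of the closure of the graph of the moduli map in $X\times\mathscr A^*$.

Every point of $X'$ is the centre of a discrete valuation of its function field. By the N\'eron--Ogg--Shafarevich criterion, $X'$ therefore maps into $\mathscr A$, and $B$ extends to $X'$. The product decomposition of $B[p^\infty]$ extends as well, by (F3).

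Consider a smooth proper curve mapping into a closed fibre of $X'\to X$. Along it, $T_lB$ is pulled back from a point, so the Newton polygon of $B$ is constant. Each factor of $B[p^\infty]$ is then ordinary everywhere or supersingular everywhere on the curve. Its Hodge line bundle $\omega$ is torsion: the first Hasse invariant trivializes $\omega^{p-1}$ in the ordinary case, and the second trivializes $\omega^{p^2-1}$ in the supersingular case. By ampleness of the Hodge bundle, the curve is contracted in $\mathscr A$.

Thus $X'\to X$ is finite and birational, hence an isomorphism. Homomorphisms of abelian schemes extend over a normal base \cite[I.2.7]{FC}. So the polarized extension of $B$ descends along the \'etale cover, and the idempotent defining $A$ extends. This extends $A$ to $X$. The isomorphism of $F$-isocrystals extends by (F4).
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

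\begin{proof}
Write $k=\Fbar$.

\textbf{Step 1: \emph{a proper supersingular divisor.}} By Kedlaya's semistable reduction theorem \cite[Theorem 7.6]{KeN}, there is a generically \'etale alteration of $X$, with a projective strict normal crossings compactification $\bar Y$, on which $\calE$ extends logarithmically with nilpotent residues. Let $D$ be the union of the boundary components with non-zero residue. Then $\calE$ extends without logarithmic poles to $Y=\bar Y\setminus D$. In case (2), $D$ is non-empty.

Let $N$ be the residue along a component of $D$. It is horizontal for the logarithmic connection induced on that component. A non-zero horizontal section of a logarithmic connection with nilpotent residues vanishes nowhere, as one sees from the lowest order term of its expansion. So at each point of this component, the fibre of $\calE$ carries a non-zero operator satisfying $NF=pFN$. The slopes there differ by 1 and have sum 1, and hence are $0$ and $1$.

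Semicontinuity of Newton polygons \cite[\S2.3]{Ka} concerns only the Frobenius, and so applies on $\bar Y$. It shows that the hypothesis of (2) implies that of (1). Under the latter, the generic slopes are distinct integers, so they are $0$ and $1$ by (F1). The supersingular locus is closed in $\bar Y$ and misses $D$. It is therefore proper.

We claim that it is non-empty. Suppose not. Away from codimension 2 on $\bar Y$, the lattice of (F2) is locally free, and $F$ modulo $p$ has rank one and is nowhere nilpotent. The images of the iterates of $F$ then converge to a rank one direct summand on which the linearized Frobenius is bijective. So the character of the generic unit-root subobject is unramified in codimension one, and by purity on all of $\bar Y$. By Tsuzuki's theorem \cite[Theorem 3.9]{KeN}, the unit-root subobject of $\calE$ on the ordinary locus of $X$ is overconvergent. By (F4) and \cite[Proposition 5.3.1]{KeS}, it extends to a subobject of $\calE$. This contradicts irreducibility.

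By Lemma \ref{lem:lattice} and \cite{dJ2}, after a further generically \'etale alteration of $(\bar Y,D)$ we have $\calE|_Y=\DD(G)\otimes\Qp$ for a $p$-divisible group $G$ on $Y$. We keep the same notation, with $D$ replaced by its reduced preimage. Choose a connected component $H$ of the Hasse divisor. It is proper, so we are in Setup \ref{setup}. Since $\calE$ does not come from a curve, Proposition \ref{prop:formal}(3) shows that $\Pi$ acts on $R$ through an infinite group $\Gamma$.

\textbf{Step 2: \emph{comparing $G$ with a Galois conjugate.}} Choose a finite field $\Fq$ over which $\bar Y$, the components of $D$, the divisor $H$ and the group scheme $G[p^2]$ are defined. Let $\sigma$ be the Frobenius of $k/\Fq$, acting on $\bar Y$ through the constants. Put $G'=\sigma^*G$. Then $H$ is also a connected component of the Hasse divisor of $G'$. So Proposition \ref{prop:formal} applies to $G$ and $G'$, with the same $R$ and the same $\Gamma$.

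By Lemma \ref{lem:rigid}, the Serre--Tate classes of $G_R$ and $G'_R$ are linearly dependent. Let $K=k(Y)$, and let $\widehat K$ be the fraction field of $\widehat\calO_{Y,z}$ for some closed point $z\in H$. Then $\xi(G_K)$ and $\xi(G'_K)$ become dependent in $\Lambda(\widehat K)$. The extension $\widehat K/K$ is separable. Hence $\Lambda(K)\to\Lambda(\widehat K)$ is injective modulo $p$, and therefore injective. So the two classes are dependent in $\Lambda(K)$.

They are non-zero. Otherwise $G_K$ would split, and by (F3) it would also split at the supersingular point $z$, which is impossible. An extension of $\sigma$ to $K^{\rm sep}$ carries one class to a unit multiple of the other, so they are divisible by the same power of $p$. It follows that
\[
\Zp^\times\,\xi(G_K)=\Zp^\times\,\xi(G'_K).
\]

Since $\det\calE=\Qp(-1)$, the \'etale and multiplicative parts of $G_K$ are given by inverse characters $\chi^{-1}$ and $\chi$. Define $\chi'$ in the same way for $G'_K$. The Galois action on the common line of Serre--Tate classes gives $\chi^2=\chi'^2$. Also $\chi\equiv\chi'\pmod{p^2}$, by the choice of $\Fq$. Hence $\chi=\chi'$, and $G_K\cong G'_K$. By (F3) we obtain an isomorphism $\iota\colon\sigma^*G\to G$ over $Y$.

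\textbf{Step 3: \emph{descent.}} We check that $\iota$ defines a continuous descent datum on each $G_K[p^n]$. This group scheme has a model over a finite field of constants. Its automorphism group over $K$ is finite, because $G_K$ is ordinary. Enlarge the finite field so that all the automorphisms are defined on the model. A suitable iterate of $\iota$ differs from the descent datum of the model by one of them. A further iterate therefore agrees with that descent datum, which proves continuity.

By (F4), $\iota$ induces an isomorphism of logarithmic $F$-isocrystals on $\bar Y$. Take a connected affine chart of $(\bar Y,D)$ defined over $\Fq$, with a formal lift $\calR_0$ and a logarithmic Frobenius lift. Put $\calR=\calR_0\widehat\otimes_{W(\Fq)}W(k)$. Let $P$ be the $\calR[1/p]$-module of $\calE$. Let $M_\eta$ be the lattice defined by $G$ over the completion of $\calR_{(p)}$. Then $M=P\cap M_\eta$ is a finite $\calR$-module on which $\sigma$ acts semilinearly, commuting with the connection and Frobenius.

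The module $M/p^n$ embeds in $M_\eta/p^n$, which depends functorially on $G_K[p^n]$. So every element of $M/p^n$ is fixed by a power of $\sigma$. Galois descent modulo $p^n$, followed by passage to the limit, shows that $M$ descends to $\calR_0$ together with its connection and Frobenius. The descended modules glue, since $\iota$ is global. We obtain a logarithmic $F$-isocrystal over $\Fq$. Its restriction to the model $Y_0$ of $Y$ is an overconvergent $F$-isocrystal $\calE_0$ whose base change is $\calE|_Y$. This proves (1).

\textbf{Step 4: \emph{the abelian scheme.}} Assume now that $\calE$ has infinite local monodromy at infinity. Then so does $\calE_0$. Its Newton polygon is not constant, whereas rank one objects have constant slope. So $\calE_0\otimes\Qpbar$ is irreducible. The unit-root object $(\det\calE_0)(1)$ is geometrically trivial, and hence is given by a character of $\Gal(k/\Fq)$. Twisting by an inverse square root of this character makes the determinant $\Qpbar(-1)$, and changes nothing over $k$.

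By Remark \ref{rem:inf} and Corollary \ref{cor:single}, the twist is of abelian origin. So on a dense open $U'\subset Y$ there is an abelian scheme $A'$ such that $\calE|_{U'}$ is a summand of $\DD(A'[p^\infty])\otimes\Qp$ after extending coefficients to $\Qpbar$. Homomorphisms commute with this extension and $\End(\calE|_{U'})=\Qp$, so it is already a summand over $\Qp$.

Shrink $U'$ so that it is finite \'etale over a dense open $U\subset X$, and let $A$ be the Weil restriction of $A'$ to $U$. Its $F$-isocrystal is the pushforward of that of $A'$. Since $\calE|_U$ is a summand of the pushforward of $\calE|_{U'}$, this proves (2).
\end{proof}

\appendix
\section{Dieudonn\'e lattices after an alteration}

The lattice of (F2) is only known to be locally free away from codimension 2, while Setup \ref{setup} needs a $p$-divisible group along the whole of a proper divisor. We obtain one from a theorem of Bhatt and Scholze \cite[Theorem 1.1]{BS}. It states that the functor sending a perfect $\FF_p$-algebra $B$ to the set of finite projective $W(B)$-lattices between $p^cW(B)^n$ and $p^{-c}W(B)^n$ is represented by the perfection of a projective scheme.

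\begin{lem}\label{lem:lattice}
Let $\bar Y$ be a projective variety over a perfect field of characteristic $p$. Let $\calE$ be a convergent $F$-isocrystal on a dense open $Y\subset\bar Y$, with slopes in $[0,1]$. There is a projective birational morphism $\bar Y_1\to\bar Y$ such that, for every variety $Y'$ dominating $\bar Y_1\times_{\bar Y}Y$, the pullback $\calE|_{Y'}$ is the $F$-isocrystal of a $p$-divisible group.
\end{lem}

\begin{proof}
Fix a lattice $M$ as in (F2), and a finite affine cover of $Y$. Let $\Spec B$ belong to the cover. Choose a formal lift $\calR$ of $B$ with a Frobenius lift. This gives a faithfully flat map $\calR\to W(B^{\rm perf})$.

The module $P=M[1/p]$ is projective. Write $P\oplus Q=\calR[1/p]^n$, let $\epsilon$ be the projector onto $P$, and choose a finitely generated lattice $M_Q\subset Q$. Over a dense open subset, $M\oplus M_Q$ is locally free. It defines a map from the perfection of this subset to one of the schemes of Bhatt and Scholze. After a Frobenius twist, this is a rational map from $\bar Y$ to a projective scheme. Let $\bar Y_1$ resolve these finitely many rational maps.

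Now let $\Spec B'\subset Y'$ be a non-empty affine open mapping into $\Spec B$, and let $K'$ be its function field. By construction, there is a projective lattice $\mathcal L\subset W(B'^{\rm perf})[1/p]^n$ which agrees with $M\oplus M_Q$ over $W(K'^{\rm perf})$. A lattice whose reduction modulo $p$ is torsion-free equals the intersection of its rational span with its extension to $W(K'^{\rm perf})$. Hence $\mathcal L$ is stable under $\epsilon$, and $\epsilon\mathcal L$ is projective.

Let $M'$ be the reflexive hull of the pullback of the crystal $M$, evaluated on a lift $\calR'$ of $B'$ with Frobenius. It is stable under the connection, $F$ and $pF^{-1}$, and $M'/p$ is torsion-free. By flatness, $M'\otimes_{\calR'}W(B'^{\rm perf})$ also has torsion-free reduction modulo $p$. By the crystal property, it has the same rational span as $\epsilon\mathcal L$, and the same extension to $W(K'^{\rm perf})$. The two lattices are therefore equal, and $M'$ is projective by faithful flatness. So the reflexive hull of the pullback of $M$ is a Dieudonn\'e crystal on $Y'$, and (F3) applies.
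\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem{Ch} C.-L. Chai, \emph{Hecke orbits as Shimura varieties in positive characteristic}, Proceedings of the ICM 2006, Vol. II, 295--312.

\bibitem{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. 144 (2008), 1271--1331.

\bibitem{dJ1} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem{dJ2} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{dJ3} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998), 301--333.

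\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{Dr1} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR Sb. 23 (1974), 561--592.

\bibitem{Dr2} V. G. Drinfeld, \emph{Elliptic modules II}, Math. USSR Sb. 31 (1977), 159--170.

\bibitem{DK} V. Drinfeld and K. S. Kedlaya, \emph{Slopes of indecomposable $F$-isocrystals}, Pure Appl. Math. Q. 13 (2017), 131--192.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Ka} N. M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\bibitem{KeS} K. S. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I}, Compos. Math. 143 (2007), 1164--1212.

\bibitem{KeN} K. S. Kedlaya, \emph{Notes on isocrystals}, J. Number Theory 237 (2022), 353--394.

\bibitem{KeI} K. S. Kedlaya, \emph{\'Etale and crystalline companions, I}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022).

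\bibitem{KeII} K. S. Kedlaya, \emph{\'Etale and crystalline companions, II}, arXiv:2008.13053, version of March 2026.

\bibitem{KP1} R. Krishnamoorthy and A. P\'al, \emph{Rank 2 local systems and abelian varieties}, Selecta Math. 27 (2021).

\bibitem{KP2} R. Krishnamoorthy and A. P\'al, \emph{Rank 2 local systems and abelian varieties II}, Compos. Math. 158 (2022); arXiv:2003.07831.

\bibitem{La} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\bibitem{Laz} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.

\bibitem{LT} J. Lubin and J. Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France 94 (1966), 49--59.

\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

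\bibitem{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem{Se} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{ST} A. Snowden and J. Tsimerman, \emph{Constructing elliptic curves from Galois representations}, Compos. Math. 154 (2018), 2045--2054.

\bibitem{Ue} T. Ueda, \emph{On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1983), 583--607.

\end{thebibliography}

\end{document}
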